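\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Bubbles of hyperk\"ahler manifolds and the second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that open subsets of compact irreducible hyperk\"ahler manifolds, whose
volumes tend to infinity, converge to a manifold containing a ruled
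hypersurface. We prove that the compact manifolds eventually have $b_2\geq 4$.
If the hypersurface is nodal, we prove that they eventually have isotropic
classes, that they belong to finitely many deformation types, and that the limit
is covered by Lagrangian subvarieties of finite volume. Nothing is assumed about
the metrics away from the hypersurface. As an application, we show that the
product of a Euclidean space and a gravitational instanton containing a nodal
rational curve is never such a limit.
\end{abstract}

\section{Introduction}

In~\cite{sawon} Sawon proposed to bound the topology of hyperk\"ahler manifolds
by means of their Rozansky-Witten invariants. The aim was to show that there are
finitely many deformation types in each dimension, and the first step was to be
an upper bound for $b_2$. Upper bounds have since been obtained by Fu, Wang, and
Zheng~\cite{fwz1,fwz2}. Finiteness for $b_2\geq 5$ follows from the proof of the
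SYZ conjecture~\cite{em,oa-syz} and the boundedness theorem of Engel, Filipazzi,
Greer, Mauri, and Svaldi~\cite{efgms}, and a classification in this range has
been announced~\cite{report}.

These results start from an isotropic class in $\HH^2(M,\Z)$, which Meyer's
theorem provides when $b_2\geq 5$. For $b_2=3$ or $4$ the lattice need not
contain such a class, and for $b_2=3$ the metric is rigid up to scale. What
remains of the finiteness problem is therefore to produce classes in $\HH^2$. In
this article we produce them from the geometry of the metric on a small open set.

Throughout, $M$ and $M_i$ denote compact irreducible hyperk\"ahler manifolds of
complex dimension $2n\geq 4$. We write $q$ for the Beauville-Bogomolov form on
$\HH^2$, and also for the dual form on $\HH_2$.

\begin{definition}
A connected hyperk\"ahler manifold $(N,g,I,J,K)$, not necessarily complete, is a
\emph{bubble} of the sequence $M_i$ if $\vol\,M_i\to\infty$ and there are smooth
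open embeddings $\phi_i:N_i\to M_i$, defined on an increasing exhaustion of $N$,
such that the pulled back hyperk\"ahler structures converge to that of $N$
smoothly on compact sets.

A \emph{ruled hypersurface} in $N$ is an $I$-holomorphic immersion $\nu:E\to N$,
where $E$ is a $\PP^1$-bundle over a connected complex manifold of dimension
$2n-2$. A point $p$ of a fibre $C\subset E$ is a \emph{crossing} if there is a
point $p'\in E$ with $\nu(p')=\nu(p)$ and
$d\nu(T_pC)\not\subset d\nu(T_{p'}E)$. The hypersurface is \emph{nodal} if some
fibre has two crossings.
\end{definition}

The usual source of bubbles is the rescaling of metrics of volume one near
points where the curvature becomes large. The standard nodal hypersurface is the
union of the singular fibres of a Lagrangian fibration near a general fibre of
type $I_1$. We do not assume that the $M_i$ have the same topology, or that they
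are noncollapsed.

\begin{thm}
\label{main}
Let $N$ be a bubble of the sequence $M_i$, and suppose that $N$ contains a ruled
hypersurface whose fibres have area $a$.
\begin{enumerate}
\item We have $b_2(M_i)\geq 4$ for all large $i$, and no fibre has more than two
crossings.
\item If the hypersurface is nodal, then for all large $i$ the class of a fibre
in $\HH_2(M_i,\Z)$ is nonzero and isotropic. These $M_i$ deform to Lagrangian
fibrations, and they belong to finitely many deformation types.
\item If the hypersurface is nodal, then every point of $N$ lies on a closed
complex Lagrangian subvariety of volume at most $B_na^n$, where $B_n$ depends
only on $n$.
\end{enumerate}
\end{thm}

So an approximation to a single nodal fibre already forces a global Lagrangian
fibration on a deformation. The third statement is also a restriction for the
known deformation types.

\begin{corollary}
\label{product}
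Let $N_0$ be a complete hyperk\"ahler manifold of real dimension four which, in
some compatible complex structure, contains an irreducible rational curve with
one node and no other singularity. Then $N_0\times\R^{4n-4}$ is not a bubble of
any sequence $M_i$.
\end{corollary}

The main step is a lower bound for the area of certain rational curves, with a
constant that depends only on the dimension.

\begin{thm}
\label{area}
Fix a complex structure on $M$ compatible with the metric. Let $D\subset M$ be a
prime divisor covered by a family of rational curves, and let $\beta$ be the
class of the general curve. If $q(\beta)>0$, then this curve has area at least
$$2^{-9n-1}(\vol\,M)^{1/2n}.$$
\end{thm}

We prove Theorem~\ref{area} as follows. The Hitchin-Sawon formula and Jiang's
inequality $\hat{A}^{1/2}[M]<1$ bound the $L^2$-norm of the curvature. Through
Demailly's Morse inequalities, this gives many symmetric differentials with
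values in a small ample class. A rational curve of small area forces all of them
to degenerate along $D$, and taking a determinant bounds the degree of $D$.

We have not been able to prove finiteness for $b_2=3$ or $4$, which was our
goal. Theorem~\ref{main} shows that bubbles of rigid manifolds contain no ruled
hypersurfaces, but it does not exclude bubbles without compact curves. We return
to this in Section~6.

\section{The second Chern class}

Put $d=2n$, and let $\sigma$ be the holomorphic symplectic form. We scale $q$ so
that it is positive on K\"ahler classes and
\begin{equation}
\label{fujiki}
\int_M\alpha^{2n}=(2n)!\,q(\alpha)^n
\qquad\mbox{for all }\alpha\in\HH^2(M,\R).
\end{equation}
It has signature $(3,b_2-3)$, and the K\"ahler form of the metric satisfies
$q(\omega)=(\vol\,M)^{1/n}$. For $\beta\in\HH_2(M,\R)$ define
$\beta^{\vee}\in\HH^2(M,\R)$ by $q(\beta^{\vee},\alpha)=\alpha\cdot\beta$, and
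put $q(\beta)=q(\beta^{\vee})$.

Let $A=\hat{A}^{1/2}[M]$. Up to the factor $48^nn!$, this is the Rozansky-Witten
invariant $b_{\Theta^n}(M)$. The formula of Hitchin and Sawon~\cite{hs} (see also
Nieper-Wi{\ss}kirchen~\cite{nieper}) says that $A>0$ and, in our normalization,
that
\begin{equation}
\label{c2}
\int_Mc_2\,\alpha^{2n-2}=24n\,(2n-2)!\,A^{1/n}q(\alpha)^{n-1}.
\end{equation}
Jiang proved that $A<1$ when $n\geq 2$ (Corollary~5.5 of~\cite{jiang}).

We use two standard facts. First, $M$ is projective if it has a divisor of
positive square~\cite{huybrechts1}. Second, a class in the positive cone of
$\HH^{1,1}(M,\R)$ is K\"ahler if and only if it is positive on every rational
curve~\cite{boucksom,huybrechts2}. For the last two parts of Theorem~\ref{main}
we also need the following recent results.

\begin{thm}
\label{quoted}
Let $\ell\in\HH^2(M,\Z)$ be a primitive class of type $(1,1)$ with $q(\ell)=0$
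and $q(\ell,\omega)>0$. A very general small deformation of $M$ on which $\ell$
stays of type $(1,1)$ has a Lagrangian fibration $f$ over $\PP^n$ with
$c_1(f^*\OO(1))=\ell$. In each dimension, only finitely many deformation types
contain a Lagrangian fibration.
\end{thm}

The existence of the fibration is Theorem~1.2 of~\cite{em}, applied as in the
proof of Corollary~1.3 there. For the base see~\cite{oa-base} and Section~2.1
of~\cite{fwz2}. The primitivity of $f^*\OO(1)$ is due to Kamenova and
Verbitsky~\cite{kv1,kv2}, and the finiteness statement is Theorem~B
of~\cite{efgms}.

\section{Twisted symmetric differentials}

In this section $M$ is projective and $h\in\NS(M)_{\Q}$ is ample. Let
$\pi:P\to M$ be the bundle of lines in $TM$, and let $\zeta=c_1(\OO_P(1))$. For
sufficiently divisible $m$, put
$$\E_m=\mathrm{Sym}^m\Omega^1_M\otimes\OO(mh),\qquad
r_m=\mathrm{rank}\,\E_m\sim\frac{m^{d-1}}{(d-1)!}.$$
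Sections of $\E_m$ are the same as sections of the line bundle on $P$ with class
$m(\zeta+\pi^*h)$. The symbol $o(1)$ refers to $m\to\infty$, with $M$ and $h$
fixed. Finally, put
$$\delta(h)=\frac{12A^{1/n}}{(2n+1)\,q(h)}.$$

\begin{proposition}
\label{morse}
We have
$$h^0(M,\E_m)\geq\bigl(1-\delta(h)-o(1)\bigr)\,r_m\,\frac{m^dh^d}{d!}.$$
In particular, $\zeta+\pi^*h$ is big whenever $q(h)\geq 12/(2n+1)$.
\end{proposition}

\begin{proof}
Let $\omega_h$ be the Ricci-flat K\"ahler form in the class $h$. It induces a
metric on $\OO_P(1)$. The first Chern form at a point $[v]\in P$ is the sum of
the Fubini-Study form $\omega_{FS}$ in the vertical directions and a horizontal
form $\rho_v$, which is a constant multiple of $\langle Rv,v\rangle/|v|^2$.

The curvature two-forms of a hyperk\"ahler metric are $J$-invariant, so
$$\rho_v(Jx,IJx)=-\rho_v(x,Ix).$$
The eigenvalues of $\rho_v$ with respect to $\omega_h$ therefore come in pairs
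$\pm\lambda_1,\ldots,\pm\lambda_n$. The form
$\Xi_t=\omega_{FS}+\rho_v+t\pi^*\omega_h$ represents $\zeta+t\pi^*h$, and
\begin{equation}
\label{top}
\Xi_t^{2d-1}=\binom{2d-1}{d}\,h^d\,\prod_{j=1}^n(t^2-\lambda_j^2)\,d\mu,
\end{equation}
where $d\mu=\omega_{FS}^{d-1}\,\pi^*\omega_h^d/h^d$ is a probability measure on
$P$.

Integrate~(\ref{top}) and compare the coefficients of $t^{d-2}$. Since
$\pi_*\zeta^{d+1}=-c_2$, equations~(\ref{fujiki}) and~(\ref{c2}) give
$$\int_P\sum_j\lambda_j^2\,d\mu
=\frac{d-1}{d+1}\cdot\frac{c_2\cdot h^{d-2}}{h^d}=\delta(h).$$

Let $P(\leq 1)$ be the set where $\Xi_1$ is nondegenerate and has at most one
negative eigenvalue. We claim that, at every point of $P$,
$$\mathbf{1}_{P(\leq 1)}\prod_j(1-\lambda_j^2)\geq 1-\sum_j\lambda_j^2.$$
If all $|\lambda_j|<1$, this is the usual product inequality. If
$|\lambda_1|>1$ and the other $|\lambda_j|$ are less than $1$, the left side is
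at least $1-\lambda_1^2$. Outside $P(\leq 1)$ the left side is zero and the right
side is nonpositive. This proves the claim.

Demailly's Morse inequality~\cite{demailly} now gives
\begin{align*}
h^0(M,\E_m)
&\geq\frac{m^{2d-1}}{(2d-1)!}\left(\int_{P(\leq 1)}\Xi_1^{2d-1}-o(1)\right)\\
&\geq\frac{m^{2d-1}h^d}{d!\,(d-1)!}\bigl(1-\delta(h)-o(1)\bigr).
\end{align*}
The last assertion of the proposition follows from $A<1$.
\end{proof}

The lower bound is close to the largest value that semistability allows. As a
result, the sections span most of the general fibre.

\begin{lemma}
\label{rank}
Let $s_m$ be the rank of the subsheaf of $\E_m$ generated by its global
sections. Then $s_m\geq(1-\delta(h)-o(1))\,r_m$.
\end{lemma}

\begin{proof}
The bundle $\Omega^1_M$ is Hermite-Einstein of degree zero, so it is semistable.
By Flenner's theorem~\cite{flenner} there is a very ample class $H=ph$ such that
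$\Omega^1_M$ remains semistable on a general complete intersection $\Gamma$ of
$d-1$ members of $|H|$. Note that $p$ does not depend on $m$. The bundle
$\E_m|_{\Gamma}$ is then semistable of slope $m\,h\cdot\Gamma$, and
$h\cdot\Gamma=p^{d-1}h^d$.

For a given $m$, choose $\Gamma$ so that it meets the open set on which the
global sections generate a subbundle of rank $s_m$. The restriction of this
subbundle extends to a subbundle $G\subset\E_m|_{\Gamma}$. Filter
$\HH^0(M,\E_m)$ by the order of vanishing along $\Gamma$. The $j$th graded piece
injects into
$$\HH^0(\Gamma,G\otimes I_{\Gamma}^j/I_{\Gamma}^{j+1})
=\HH^0(\Gamma,G(-jH))^{\oplus\binom{j+d-2}{d-2}}.$$

Every subbundle of $G(-jH)$ has slope at most $(m-jp)\,h\cdot\Gamma$. Hence
$G(-jH)$ has no sections if $j>m/p$. Otherwise, twisting down by points until the
maximal slope is negative shows that
$$h^0(\Gamma,G(-jH))\leq s_m\bigl((m-jp)\,h\cdot\Gamma+1\bigr).$$
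Summing over $j$, we obtain
$$h^0(M,\E_m)\leq(1+o(1))\,s_m\,\frac{m^dh^d}{d!}.$$
Comparison with Proposition~\ref{morse} completes the proof.
\end{proof}

\section{Ruled divisors}

Let $D\subset M$ be a prime divisor covered by a family of rational curves. Let
$u:\PP^1\to M$ be the normalization of the general curve, and $\beta$ its class.
The following two facts are well known (see~\cite{av,cmp}), and we recall the
proofs.

\begin{lemma}
\label{ruling}
\begin{enumerate}
\item Let $\mathcal{L}\subset u^*TM$ be the saturation of $T\PP^1$, and let
$e\geq 2$ be its degree. Then the filtration
$\mathcal{L}\subset\mathcal{L}^{\perp}\subset u^*TM$ has graded pieces
$\OO(e)$, $\OO^{\oplus(2n-2)}$, and $\OO(-e)$.
\item We have $[D]=k\beta^{\vee}$ for some real number $k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $u$, choose a family $F:\PP^1\times Y\to D$ of generic rank $2n-1$, where
$Y$ is a ball of dimension $2n-2$. Since $\PP^1$ has no holomorphic one-forms,
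$F^*\sigma$ is pulled back from $Y$. Thus the image of $dF$ lies in the
$\sigma$-orthogonal $\mathcal{L}^{\perp}$, and spans it generically. The bundle
$\mathcal{L}^{\perp}/\mathcal{L}$ is symplectic, so it has degree zero. It is
generically generated by the sections coming from $TY$, so it is trivial. The
last graded piece is dual to $\mathcal{L}$.

For the second part, we integrate over the total space of the family, along the
curves first. The form $(\sigma\bar{\sigma})^{n-1}$ comes from the base, and it
is nonzero because $\sigma$ has rank $2n-2$ on a hypersurface. Hence
$\int_D\alpha\,(\sigma\bar{\sigma})^{n-1}$ is a fixed nonzero multiple of
$\alpha\cdot\beta$, for all $\alpha\in\HH^2(M,\R)$. Polarizing~(\ref{fujiki})
shows that it is also a fixed nonzero multiple of $q(D,\alpha)$. So $[D]$ is a
multiple of $\beta^{\vee}$, and pairing with a K\"ahler class shows that the
multiple is positive.
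\end{proof}

\begin{proposition}
\label{degree}
Suppose that $M$ is projective, and that $h\in\NS(M)_{\Q}$ is an ample class
with $q(h)\geq 8^{2n}$ and $h\cdot\beta\leq 1$. Then
$$q(D,h)\leq 2\cdot 8^{2n}\,q(h).$$
\end{proposition}

\begin{proof}
The line bundle $\mathcal{L}$ defines a lift $\tilde{u}:\PP^1\to P$, on which
$\zeta$ has degree $-e$. The bundle $\tilde{u}^*\Omega^1_P$ is an extension of
$\mathcal{L}\otimes(u^*TM/\mathcal{L})^*$ by $u^*\Omega^1_M$. By
Lemma~\ref{ruling}, it is filtered by line bundles of degree at most $2e$.

Let $s$ be a nonzero section of $\E_m$, regarded as a section of a line bundle on
$P$. Let $\kappa$ be its multiplicity at the general point of
$\tilde{u}(\PP^1)$. The jets of $s$ of order less than $\kappa$ vanish along the
curve. Its $\kappa$-jet is therefore a nonzero section of
$$\OO\bigl(m(h\cdot\beta-e)\bigr)\otimes
\mathrm{Sym}^{\kappa}\tilde{u}^*\Omega^1_P.$$
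It follows that $m(h\cdot\beta-e)+2e\kappa\geq 0$, and so
\begin{equation}
\label{mult}
\kappa\geq\frac{e-1}{2e}\,m\geq\frac{m}{4}.
\end{equation}

Now work near a general point of $D$. Choose a local equation $z$ for $D$, and a
frame of $TM$ whose first vector is tangent, along $D$, to the rational curves.
Let $y_1,\ldots,y_d$ be the dual frame, and write
$$s=\sum_{\mathbf{j}}s_{\mathbf{j}}\,
y_1^{m-|\mathbf{j}|}y_2^{j_2}\cdots y_d^{j_d},
\qquad \mathbf{j}=(j_2,\ldots,j_d).$$
The lifted curves sweep out the submanifold $\{z=y_2=\cdots=y_d=0\}$ of $P$.
By~(\ref{mult}), the coefficient $s_{\mathbf{j}}$ vanishes along $D$ to order at
least $m/4-|\mathbf{j}|$. Call $\mathbf{j}$ \emph{small} if
$|\mathbf{j}|\leq m/8$. There are $(8^{1-d}+o(1))\,r_m$ small indices, and for
each of them $s_{\mathbf{j}}$ vanishes along $D$ to order at least $m/8$.

Choose $s_m$ global sections that are independent at the general point of $M$.
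Their wedge product is a nonzero section of $\Lambda^{s_m}\E_m$. Its local
coefficients are minors, each formed from $s_m$ of the $r_m$ indices. Our
hypothesis gives
$$\delta(h)\leq\frac{4}{q(h)}\leq\frac{1}{2}\,8^{1-d}.$$
By Lemma~\ref{rank}, every minor therefore involves at least
$(\frac{1}{2}8^{1-d}-o(1))\,r_m$ small indices. Hence the wedge product vanishes
along $D$ to an order
$$w\geq\left(\frac{1}{2}\,8^{-d}-o(1)\right)m\,r_m.$$

We thus have a nonzero map $\OO(wD)\to\Lambda^{s_m}\E_m$. The target is
Hermite-Einstein, and hence semistable, of slope $s_mm\,h^d$. Therefore
$$w\,D\cdot h^{d-1}\leq s_mm\,h^d\leq r_mm\,h^d.$$
Letting $m\to\infty$ gives $D\cdot h^{d-1}\leq 2\cdot 8^dh^d$. Finally,
$D\cdot h^{d-1}/h^d=q(D,h)/q(h)$ by~(\ref{fujiki}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{area}]
Suppose that $q(\beta)>0$ and that
$\omega\cdot\beta<2^{-9n-1}q(\omega)^{1/2}$. By Lemma~\ref{ruling} we have
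$q(D)>0$, so $M$ is projective.

Let $h_0$ be the $q$-orthogonal projection of $[\omega]$ to $\NS(M)_{\R}$. The
orthogonal complement of $\NS(M)_{\R}$ in $\HH^{1,1}(M,\R)$ is negative definite,
so $q(h_0,\omega)=q(h_0)\geq q(\omega)$. Moreover, $h_0$ and $\omega$ have the
same degree on every curve. Hence $h_0$ is a K\"ahler class. Multiply it by a
number slightly larger than $8^nq(\omega)^{-1/2}$, and perturb the result to a
rational class. This gives an ample class $h$ with
$$q(h)\geq 8^{2n}\qquad\mbox{and}\qquad h\cdot\beta<\frac{1}{2}\,8^{-2n}.$$

The intersection number $D\cdot\beta=kq(\beta)$ is a positive integer. The Hodge
index theorem gives $q(\beta)q(h)\leq(h\cdot\beta)^2$, and we have
$q(D,h)=k\,h\cdot\beta$. Proposition~\ref{degree} now yields the contradiction
$$1\leq D\cdot\beta\leq\frac{k\,(h\cdot\beta)^2}{q(h)}
=\frac{q(D,h)}{q(h)}\,h\cdot\beta\leq 2\cdot 8^{2n}\,h\cdot\beta<1.
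\qedhere$$
\end{proof}

\section{Applications}

Let $N$ be a bubble of the sequence $M_i$, and let $\nu:E\to N$ be a ruled
hypersurface. We use $\phi_i$ to regard any given compact subset of $N$ as a
subset of $M_i$, for large $i$. Let $\beta_i\in\HH_2(M_i,\Z)$ be the class of a
fibre. The periods of the three K\"ahler forms of $M_i$ on $\beta_i$ converge to
$(a,0,0)$. In particular $\beta_i\neq 0$.

There is a unique compatible complex structure $I_i'$ on $M_i$ whose holomorphic
symplectic form has period zero on $\beta_i$ and whose K\"ahler form $\omega_i'$
has positive period. We have $I_i'\to I$ and $\omega_i'\cdot\beta_i\to a$.

\begin{lemma}
\label{persist}
Let $C$ be a fibre of $E$. For large $i$ there are holomorphic immersions
$F_i:\PP^1\times Y_i\to(M_i,I_i')$, where $Y_i$ is a complex manifold of
dimension $2n-2$, which converge in $C^1$, after reparametrization, to the
restriction of $\nu$ to a neighbourhood of $C$. The curves $F_i(\cdot,y)$ have
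class $\beta_i$, and they belong to a family which covers a prime divisor of
$(M_i,I_i')$.
\end{lemma}

\begin{proof}
Let $u:\PP^1\to N$ parametrize $\nu(C)$. The proof of the first part of
Lemma~\ref{ruling} applies to $u$, with $e=2$. Hence $\HH^1(\PP^1,u^*TN)$ is
one-dimensional, and the functional
$$\Lambda(\eta)=\int_{\PP^1}\sigma(\partial u\wedge\eta),
\qquad\eta\in\Omega^{0,1}(\PP^1,u^*TN),$$
vanishes on the image of $\bar{\partial}$.

Consider the equation $\bar{\partial}_{I_t}v=0$ for pairs $(v,t)$. Here $v$ is a
map close to $u$ in a H\"older space $C^{1,\gamma}$, and $I_t$ is a compatible
complex structure close to $I=I_0$. Choose the complex parameter $t$ so that the
holomorphic symplectic forms satisfy $\sigma_t=\sigma+t\omega+O(t^2)$. For every
$v$, the form $v^*\sigma_t$ is a fixed nonzero multiple of
$\sigma_t(\partial_{I_t}v\wedge\bar{\partial}_{I_t}v)$. Take $v=u$, integrate,
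and differentiate in the direction $\dot{t}$ at $t=0$. We find that $\Lambda$,
applied to the derivative of $\bar{\partial}_{I_t}u$, is a nonzero multiple of
$a\dot{t}$. The linearization of the equation at $(u,0)$ is therefore
surjective.

By the implicit function theorem, the solutions near $(u,0)$ form a manifold of
real dimension $4n+2$. The parametrized fibres of $E$ already give a manifold of
this dimension, so there are no other solutions nearby. The same theorem gives
solution manifolds for the structures pulled back from $M_i$, and these converge
smoothly to the one for $N$.

A solution for $M_i$ has class $\beta_i$, so its complex structure must be
$I_i'$. By semicontinuity, it satisfies $h^0(v^*TM_i)\leq 2n+1$. The solution
manifold is thus an open and smooth part of the space of holomorphic maps
$\PP^1\to(M_i,I_i')$. A slice for the action of $\mathrm{PGL}_2(\C)$ gives $F_i$,
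which is an immersion because $\nu$ is.

Finally, the irreducible components of the space of rational cycles in a compact
K\"ahler manifold are compact~\cite{fujiki}. The component containing our curves
sweeps out an irreducible analytic subset of dimension at least $2n-1$. This is a
divisor, since $M_i$ is not uniruled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The areas $\omega_i'\cdot\beta_i$ are bounded, and $\vol\,M_i\to\infty$. By
Lemma~\ref{persist} and Theorem~\ref{area},
\begin{equation}
\label{nonpositive}
q(\beta_i)\leq 0\qquad\mbox{for all large }i.
\end{equation}
Since $\beta_i\neq 0$, the form $q$ is not positive definite, and so
$b_2(M_i)\geq 4$.

Suppose that a fibre $C$ has distinct crossings $p_1,\ldots,p_c$. Apply
Lemma~\ref{persist} to $C$, and to the fibres through the corresponding points
$p_1',\ldots,p_c'$. The base of $E$ is connected, so for large $i$ all these
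fibres have the same class in $M_i$. They therefore lead to the same complex
structure $I_i'$. Let $D_i$ be the reduced union of the prime divisors obtained.
By Lemma~\ref{ruling}, $[D_i]=k_i\beta_i^{\vee}$ with $k_i>0$.

Let $F_i$ be the immersion associated with $C$. Near each point of its domain, a
local equation of $D_i$ factors as $gg'$, where $g$ defines the branch
parametrized by $F_i$ and $g'$ does not vanish identically on that branch. Hence
$$F_i^*\OO(D_i)\cong\mathcal{N}\otimes\OO(Z),$$
where $\mathcal{N}$ is the normal bundle of $F_i$ and $Z$ is the effective
divisor defined by the functions $F_i^*g'$. By adjunction, $\mathcal{N}$ has
degree $-2$ on $\PP^1\times\{y\}$. Transverse intersections persist under
$C^1$-small perturbations. So a general curve $\PP^1\times\{y\}$ close to $C$,
which is not contained in $Z$, meets $Z$ near each of $p_1,\ldots,p_c$. It
follows that
$$k_iq(\beta_i)=D_i\cdot\beta_i\geq c-2.$$
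Together with~(\ref{nonpositive}), this shows that $c\leq 2$, and that
$q(\beta_i)=0$ if $c=2$.

Assume from now on that the hypersurface is nodal. Let $\ell_i$ be the primitive
integral class on the ray of $\beta_i^{\vee}$. It is isotropic, it has type
$(1,1)$ for $I_i'$, and $q(\ell_i,\omega_i')>0$. Theorem~\ref{quoted} gives the
second statement.

For the third statement, note that $\beta_i$ is an integral class, and that
Theorem~\ref{quoted} leaves only finitely many possibilities for the pair
$(\HH^2(M_i,\Z),q)$. The divisibility of a primitive vector divides the
discriminant of the lattice. Hence there is a constant $L_n$, depending only on
$n$, such that
$$q(\ell_i,\omega_i')\leq L_n\,\omega_i'\cdot\beta_i.$$

Fix $x\in N$. By Theorem~\ref{quoted}, $(M_i,I_i')$ is a limit of Lagrangian
fibrations whose fibres have class $\ell_i^n$. Take smooth fibres through points
converging to $\phi_i(x)$. Their volumes are bounded, so a subsequence converges
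to an effective Lagrangian cycle $Z_i$ in $(M_i,I_i')$, of class $\ell_i^n$ and
passing through $\phi_i(x)$. By~(\ref{fujiki}) its volume is
$$\frac{1}{n!}\int_{M_i}\ell_i^n(\omega_i')^n=2^nn!\,q(\ell_i,\omega_i')^n
\leq 2^nn!\,(L_n\,\omega_i'\cdot\beta_i)^n.$$

Restrict the $Z_i$ to the sets $N_i$. By the compactness theorem for integral
currents, a subsequence converges to a closed, locally integral current $Z$ on
$N$. It is positive of bidimension $(n,n)$, it satisfies $\sigma\wedge Z=0$, and
its mass is at most $2^nn!(L_na)^n$. By King's theorem~\cite{king}, $Z$ is an
analytic cycle, and its components are Lagrangian. The monotonicity formula gives
a lower bound, uniform in large $i$, for the volume of $Z_i$ in each small ball
about $x$. Hence $x$ lies in the support of $Z$, and we can take
$B_n=2^nn!L_n^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{product}]
The product of the nodal curve with $\C^{2n-2}$ is the image of a nodal ruled
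hypersurface. If $N_0\times\C^{2n-2}$ is a bubble, it therefore contains an
irreducible closed Lagrangian subvariety $Z$ of finite volume.

Consider balls of a fixed small radius, centred at points of $Z$ lying over a
compact subset of $N_0$. Each of them contains a definite amount of the volume of
$Z$. Hence the projection $Z\to N_0$ is proper. Its fibres are compact analytic
subsets of $\C^{2n-2}$, so they are finite. Since $\dim Z=n\geq 2$, we conclude
that $n=2$ and that $Z\to N_0$ is surjective.

If $N_0$ is noncompact, it has infinite volume, because it is complete and
Ricci-flat. Then $Z$ has infinite volume too, a contradiction. If $N_0$ is
compact, then so is $Z$, and $Z=N_0\times\{\mathrm{point}\}$. This is not
Lagrangian.
\end{proof}

\begin{example}
Let $N_0$ be a nonflat ALE space~\cite{kronheimer}, or a multi-Taub-NUT space
with at least two centres. It contains a smooth rational curve in some compatible
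complex structure. Its product with any flat hyperk\"ahler manifold contains a
ruled hypersurface, and so cannot be a bubble of manifolds with $b_2=3$.
\end{example}

\begin{example}
Let $f:N\to S$ be a proper Lagrangian fibration, where $S$ is an arbitrarily
small ball about a general point of a discriminant divisor of type $I_1$. The
singular fibres are obtained from $\PP^1$-bundles over tori by gluing two
sections~\cite{ho}, and together they form a nodal hypersurface. All three parts
of Theorem~\ref{main} apply if $N$, with some hyperk\"ahler metric, is a bubble.
\end{example}

\begin{remark}
If $N$ is complete, with bounded curvature and positive injectivity radius, then
the subvarieties in the third part of Theorem~\ref{main} are compact, by the
monotonicity formula. A bubble of this kind which contains one nodal hypersurface
is thus covered by compact Lagrangian subvarieties.
\end{remark}

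\section{Comparisons to other work}

Anella and H\"oring~\cite{ah} proved that $\zeta+\pi^*h$ is pseudoeffective once
$q(h)$ exceeds a constant depending on the deformation type.
Proposition~\ref{morse} gives a constant that depends only on the dimension. We
do not claim that it improves on theirs for the known examples.

The use of $c_2$ to bound the curves of low genus on a surface goes back to
Bogomolov and Miyaoka (see~\cite{miyaoka}). The behaviour of symmetric
differentials along $(-2)$-curves was exploited by Bogomolov and de
Oliveira~\cite{bdo}. Proposition~\ref{degree} adapts these ideas to divisors in
higher dimensions. Lemma~\ref{persist} is a metric version of the deformation of
rational curves along their Hodge locus, due to Ran~\cite{ran} (see
also~\cite{av,cmp}).

For $b_2\geq 5$, Theorem~\ref{area} with an unspecified constant follows from the
finiteness theorem of~\cite{efgms,em}, because $q$ then takes a discrete set of
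values on curve classes. Our proof is independent of that theorem, and it covers
$b_2=3$ and $4$. Engel and Mauri~\cite{em} start from an isotropic class and use
a degeneration to find a Lagrangian torus. Theorem~\ref{main} starts from the
metric and finds the isotropic class.

In complex dimension two, Sun and Zhang~\cite{sz} classified the collapsed limits
of K3 surfaces. Their results include a description of the bubbles, while
Theorem~\ref{main} only applies to bubbles that contain a ruled hypersurface.
This is a real restriction. In the collapsing K3 metrics of
Foscolo~\cite{foscolo}, the bubbles can be Taub-NUT and Atiyah-Hitchin spaces,
and these contain no compact holomorphic curves. To apply Theorem~\ref{area} in
such a situation, one would have to construct a rational curve of small area
joining two distant bubbles. We have not done this, and finiteness for $b_2=3$
and $4$ does not follow from the results proved here.

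\end{document}
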